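\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Hmin}{H_{\mathrm{min}}}
\newcommand{\success}{\mathcal{S}}
\newcommand{\vq}{v_{\mathrm q}}
\newcommand{\es}{\epsilon_{\mathrm s}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Device-independent randomness generation with logarithmic entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Device-independent random number generation relies on a Bell test, and so cannot run without entanglement.
The most economical protocol known, due to Bamps, Massar and Pironio, spends more than $n^{7/8}$ singlets on $n$ random bits, and its authors asked whether a constant number could be enough.
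We show that the optimal cost is $\Theta(\log n)$.
We give a two-device protocol with sequential inputs that produces $n$ bits, secure against quantum adversaries up to error $\epsilon$, from $O(\log n\,\log(1/\epsilon))$ singlets.
Conversely, no protocol with error at most $1/4$ obtains more than $2^{O(m)}$ bits from $m$ singlets, whatever its seed and number of measurements.
With four devices, a seed of constant length and $O(\log^2 n\,\log\log n)$ singlets are simultaneously sufficient.
\end{abstract}

\section{Introduction}
In device-independent random number generation (DIRNG), a classical user questions untrusted devices that cannot signal to each other, and infers from the answers alone that no adversary could have predicted them \cite{Col06,PAM10}.
Two resources are spent in the process: a random seed, which selects the questions, and entanglement, which the devices need in order to pass the test.

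The cost in seed is well understood.
After a sequence of improvements \cite{PAM10,VV12}, it was found that a seed of constant length can be expanded into any number $n$ of bits \cite{CY14,MS16,CSW14}.

Much less is known about the cost in entanglement.
Standard protocols use $m=\Omega(n)$ singlets $\ket{\phi^+}$.
Bamps, Massar and Pironio \cite{BMP18} lowered this to $m=O(n^k\log n)$ for any $k>7/8$, by diluting the singlets into weakly entangled pairs and testing these with the tilted-CHSH inequalities of \cite{AMP12}.
To our knowledge this is still the best bound for a complete protocol.
They left open whether it is optimal, whether constant entanglement suffices, and whether a saving in entanglement must be paid for with a longer seed.

Other works determine the randomness of one copy of a state when the statistics of the devices are already known.
If each device is asked a single question, a state of local dimension $d$ yields at most $4\log d$ bits \cite{DLP05,APVW16}; see \cite{WKB20,FMA26} for constructions.
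Curchod et al.\ \cite{CJA17,CJA18} showed that a sequence of questions can give unbounded randomness from one pair of qubits, and the robustness of such sequential schemes is studied in \cite{PFC23}.
These results do not count the copies needed to estimate the statistics, and the precision that the scheme of \cite{CJA17} demands grows with the number of bits.

We answer the three questions of \cite{BMP18}, counting every singlet.
First, $m=O(\log n)$ singlets suffice at any constant error (Theorem~\ref{thm:minentropy} and Corollary~\ref{cor:log}).
Second, with four devices the seed can be made constant while $m$ stays polylogarithmic (Theorem~\ref{thm:seed}).
Third, every protocol needs $m=\Omega(\log n)$ (Theorem~\ref{thm:lower}), so the first result is optimal and constant entanglement is impossible.

As in \cite{BMP18}, the devices may communicate between rounds but not during a round.
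Our rounds are longer, however: in each of them one device answers a whole sequence of questions, as in \cite{CJA17}, and isolation must last throughout this sequence.
This holds in particular in the usual setting where the devices are kept apart for the entire protocol \cite{VV12,CY14}.

The idea of the protocol is to Bell-test only one answer in the sequence, at a position that the answering device provably cannot know.
Spreading one entangled qubit coherently over $N$ positions costs only $\log N+1$ singlets.
The position is selected by a random shift, an idea we take from the hidden matching problem \cite{BJK08,BRSW12} and from round-robin differential phase-shift key distribution \cite{SYK14}.
The choice between revealing an address and measuring it in the Fourier basis resembles the test of \cite{BCM18}.
We begin by describing the resulting game.
All logarithms are in base two and all Hilbert spaces are finite-dimensional.

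\subsection*{Addressed CHSH game}
Fix $\ell\ge2$, $N=2^\ell$ and $\gamma\in(0,1/2]$.
We identify $\{1,\dots,N\}$ with $\{0,1\}^\ell$, and write $\oplus$ and $\cdot$ for the sum and the inner product modulo~$2$.
The user draws independent inputs: bits $x_0,x_1,\dots,x_N$ with $p(0)=\gamma$ and $p(1)=1-\gamma$, a uniform shift $r\in\{0,1\}^\ell$, and a uniform $y\in\{0,1,2\}$.
The devices, called Alice and Bob, are questioned as follows.
\begin{itemize}
\item Bob receives $r$ and returns a position $k\in\{0,1\}^\ell$. He then receives $y$ and returns a bit $b$.
\item Alice receives $x_0$. If $x_0=0$, she returns an address $j\in\{0,1\}^\ell\cup\{\bot\}$ and stops.
If $x_0=1$, she returns a string $s\in\{0,1\}^\ell$ and then performs $N$ \emph{steps}. In step $i$ she receives $x_i$ and must return a bit $a_i$ before she is given $x_{i+1}$.
\end{itemize}
At most one of the following tests applies.
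The penalty $V$ takes the listed value if that test fails, and is zero in every other case.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Test & Applies when & Passes when & Penalty\\
\hline
CHSH & $x_0=1$, $y\ne2$ & $a_k\oplus b\oplus x_k\,[s\cdot(k\oplus r)]=x_ky$ & $3/[4p(1)p(x_k)]$\\
Agreement & $x_0=1$, $y=2$, $x_k=0$ & $a_k=b$ & $3/[p(1)p(0)]$\\
Address & $x_0=0$, $y=2$ & $(b,j)\in\{(0,k\oplus r),(1,\bot)\}$ & $3/p(0)$\\
\hline
\end{tabular}
\end{center}
The first two tests are those of device-independent key distribution \cite{ABG07}, applied at step $k$.
Note that $0\le V\le6/\gamma$.

Let $e_1$ be the failure probability of the CHSH test given $(x_k,y)$, averaged uniformly over the four values of this pair.
Let $e_2$ and $e_3$ be the failure probabilities of the other two tests given that they apply.
By no-signalling, $k$ is independent of Alice's inputs, so $\Ex[V]=e_1+e_2+e_3$.
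Tsirelson's bound gives $e_1\ge\vq=\sin^2(\pi/8)$; see \eqref{eq:sos}.
The \emph{excess penalty}
\begin{equation}\label{eq:Delta}
\Delta=\Ex[V]-\vq=(e_1-\vq)+e_2+e_3
\end{equation}
is therefore a sum of three nonnegative terms.

The following \emph{reference devices} achieve $\Delta=0$.
They share $\ell+1$ singlets, written as
\begin{equation}
\frac1{\sqrt{2N}}\sum_{c\in\{0,1\}}\sum_{j\in\{0,1\}^\ell}\ket{c,j}_{\mathrm A}\ket{c,j}_{\mathrm B}.
\end{equation}
Bob adds $r$ to his second register, controlled on $c=0$, and measures that register to obtain $k$.
This leaves
\begin{equation}
\bigl(\ket{0,k\oplus r}_{\mathrm A}\ket0_{\mathrm B}+\ket{1,k}_{\mathrm A}\ket1_{\mathrm B}\bigr)/\sqrt2 .
\end{equation}
He measures his remaining qubit with $(\sigma_z+(-1)^y\sigma_x)/\sqrt2$ if $y\ne2$, and with $\sigma_z$ if $y=2$.
If $x_0=0$, Alice measures $(c,j)$ and returns $j$ when $c=0$ and $\bot$ when $c=1$, which always passes the address test.
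If $x_0=1$, she applies the isometry
\begin{equation}
\ket{0,j}\mapsto\frac1{\sqrt N}\sum_s(-1)^{s\cdot j}\ket s\ket{0^N},\qquad
\ket{1,j}\mapsto\frac1{\sqrt N}\sum_s\ket s\ket{1_j},
\end{equation}
where $\ket{1_j}$ is the $N$-qubit basis state whose only $1$ is in position $j$.
She measures and returns $s$, which leaves
\begin{equation}
\bigl((-1)^{s\cdot(k\oplus r)}\ket{0^N}_{\mathrm A}\ket0_{\mathrm B}+\ket{1_k}_{\mathrm A}\ket1_{\mathrm B}\bigr)/\sqrt2 .
\end{equation}
In step $i$ she measures her $i$th qubit with $\sigma_z$ if $x_i=0$ and with $\sigma_x$ if $x_i=1$.
Her $k$th qubit and Bob's qubit form a Bell state with $\langle\sigma_z\sigma_z\rangle=1$ and $\langle\sigma_x\sigma_x\rangle=(-1)^{s\cdot(k\oplus r)}$.
The CHSH test corrects for this sign, so $e_1=\vq$ and $e_2=0$.

\section{DIRNG protocol based on the addressed CHSH game}
The protocol runs as follows.
\begin{enumerate}
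\item Fix the game parameters $\ell$ and $\gamma$, a number of rounds $T$, and a tolerance $\xi\in(0,1]$.
\item For $t=1,\dots,T$, play the game with fresh inputs. Record the inputs $I_t$, the outputs $O_t$ and the penalty $V_t$.
\item Declare success (the event $\success$) if $\frac1T\sum_tV_t\le\vq+\xi$, and abort otherwise.
\end{enumerate}
The reference devices use $m=T(\ell+1)$ singlets.
Their penalties are independent, lie in $[0,6/\gamma]$ and have mean $\vq$, so Hoeffding's inequality bounds their abort probability, the \emph{completeness error}.

\begin{lemma}\label{lem:completeness}
The completeness error is at most $\exp(-T\gamma^2\xi^2/18)$.
\end{lemma}

\subsection{Soundness of the protocol}
We assume that quantum theory is correct, that the seed is initially independent of the devices and of the adversary's system $E$, and that the devices leak nothing to the adversary and do not communicate during a round.
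Cheating devices may have any amount of entanglement and memory.

The main step is to show that one round produces almost $N$ bits of entropy, with a robustness that does not deteriorate as $N$ grows.
The proof is in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
For any devices with excess penalty $\Delta$, possibly entangled with $E$, the outputs $O$ and inputs $I$ of one round satisfy
\begin{equation}
H(O\mid IE)\ge N\bigl(1-4\gamma-58\sqrt\Delta\bigr).
\end{equation}
\end{lemma}

Like \cite{BMP18}, we pass from one round to many with the entropy accumulation theorem \cite{DFR20,ARV19}; see Appendix~\ref{app:EAT}.

\begin{theorem}\label{thm:minentropy}
Let $\mathbf O=O_1\dots O_T$, $\mathbf I=I_1\dots I_T$ and $\es,\epsilon'\in(0,1)$.
For any devices with $\Pr[\success]>\epsilon'$, the smooth min-entropy conditioned on success obeys
\begin{equation}
\Hmin^{\es}(\mathbf O\mid\mathbf IE;\success)\ge\tau NT,
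\end{equation}
where
\begin{equation}\label{eq:rate}
\tau=1-4\gamma-58\sqrt\xi-\frac{352}{\gamma\sqrt{\xi T}}\sqrt{1-2\log(\es\epsilon')} .
\end{equation}
\end{theorem}

\subsection{Logarithmic entanglement consumption}
Consider a protocol with seed $W$ that returns $K\in\{0,1\}^n$ when it succeeds.
We say that it has \emph{error} $\epsilon$ if its completeness error is at most $\epsilon$ and, for all devices,
\begin{equation}\label{eq:sound}
\tfrac12\bigl\lVert\rho^\success_{KWE}-2^{-n}\id_K\otimes\rho^\success_{WE}\bigr\rVert_1\le\epsilon ,
\end{equation}
where $\rho^\success$ is the unnormalized final state on the event $\success$.

We obtain $K$ from $\mathbf O$ with Trevisan's extractor, which is strong and quantum-proof \cite{DPVR12}.
From a $\nu$-bit string with $\Hmin^{\es}\ge n+4\log(1/\epsilon_{\mathrm x})+O(1)$, it extracts $n$ bits within trace distance $\epsilon_{\mathrm x}+2\es$ of uniform, using $O(\log^2(\nu/\epsilon_{\mathrm x})\log n)$ bits of seed.

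Neither Lemma~\ref{lem:completeness} nor the rate \eqref{eq:rate} involves $N$.
We can therefore hold $T$ fixed and lengthen the rounds: one more singlet per round doubles the output.

\begin{corollary}\label{cor:log}
Let $\delta,\epsilon\in(0,1/2]$, $\gamma=\delta/12$, $\xi=(\delta/174)^2$ and $\es=\epsilon'=\epsilon/3$.
There is a $T=O(\delta^{-6}\log(1/\epsilon))$ such that, for every $\ell\ge2$, the completeness error is at most $\epsilon$ and $\tau\ge1-\delta$.
Consequently, for every $n\ge2$, two devices can generate $n$ bits with error $\epsilon$ from
\begin{equation}
m=O\bigl(\log n\,\log(1/\epsilon)\bigr)
\end{equation}
singlets.
\end{corollary}
\begin{proof}
We have $4\gamma=58\sqrt\xi=\delta/3$.
For $T$ a large enough multiple of $\delta^{-6}\log(1/\epsilon)$, the last term of \eqref{eq:rate} is at most $\delta/3$ and the bound of Lemma~\ref{lem:completeness} is at most $\epsilon$.
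Now take $\delta=1/2$ and $\epsilon_{\mathrm x}=\epsilon/3$.
Some power of two $N=O(n)$ meets the entropy requirement of the extractor, which gives \eqref{eq:sound} when $\Pr[\success]>\epsilon'$.
Otherwise \eqref{eq:sound} holds trivially.
\end{proof}

The protocol of \cite{BMP18} also yields asymptotically one bit per measurement and has a sublinear seed.
The choice $\delta=1/\ell$ retains both features: $\tau\to1$, the inputs have entropy $o(NT)$, and $m=O(\log^7n)$ at constant error.

\section{Using a constant seed}
The seed and the entanglement in \cite{BMP18} are both powers of $n$, and lowering one exponent raises the other.
No such tradeoff exists if outputs may be reused as inputs.
For small constant $\gamma$ our protocol doubles the length of its seed.
We can then alternate between two pairs of devices that are isolated from each other, seeding each run with the output of the previous one.
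This cross-feeding method is due to \cite{FGS13,CY14,MS16,CSW14}, and Appendix~\ref{app:seed} shows that it gives the following.

\begin{theorem}\label{thm:seed}
For every $\epsilon\in(0,1/2]$ there is an $L=O(\log^3(1/\epsilon))$ such that, for every $n\ge L$, four devices can generate $n$ bits with error $\epsilon$ from $L$ uniform seed bits and $O\bigl(\log^2n\,\log(\epsilon^{-1}\log n)\bigr)$ singlets.
\end{theorem}

\section{Optimality of the logarithmic scaling}
We now consider an arbitrary two-device protocol with finitely many questions over finite alphabets.
The user chooses each question, and the device that receives it, as a function of the seed and of all earlier answers.
Success and the output $K$ are functions of the seed and of the transcript.
The honest devices may have unlimited local resources.
They may also exchange classical messages whenever the protocol permits it; we regard such a message as an answer of one device that is forwarded as a question to the other.
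Entanglement dilution and teleportation are thus included.

The honest devices might perform a huge number of weak measurements.
The next lemma, proved in Appendix~\ref{app:lower}, replaces these by a number of measurements that depends only on the dimension and on the accuracy.

\begin{lemma}\label{lem:lazy}
Suppose that devices sharing a mixture of states of Schmidt rank at most $d$, with $d\ge2$, succeed with probability $P$.
For every rational $\eta\in(0,1)$ there are devices that succeed with probability at least $P-6\eta$ and that can produce, for each value of the seed, at most $2^\Lambda$ transcripts, where $\Lambda=76\,\eta^{-3}d^8\log d$.
\end{lemma}

\begin{theorem}\label{thm:lower}
If a two-device protocol generates $n$ bits with error $1/4$ from $m\ge1$ singlets, or from any state of Schmidt rank at most $2^m$, then
\begin{equation}
n\le m\,2^{8m+21}.
\end{equation}
In particular, $m\ge\frac18\log n-O(\log\log n)$.
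\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:lazy} with $d=2^m$ and $\eta=1/24$.
The resulting devices succeed with probability at least $1/2$, and $K$ then lies in a set of size at most $2^\Lambda$ determined by $W$.
Testing membership in this set shows that the left side of \eqref{eq:sound} is at least $\frac12(1-2^{\Lambda-n})$.
Hence $n\le\Lambda+1=76\cdot24^3\,m2^{8m}+1$.
\end{proof}

The scaling is the same if the resource is a pure state measured by its entropy of entanglement $S$, the other figure of merit in \cite{BMP18}.
By Markov's inequality, the squared Schmidt coefficients below $2^{-64S}$ sum to at most $1/64$, so discarding them moves the state by at most $1/8$ in trace distance.
A protocol with error $1/8$ therefore obeys Theorem~\ref{thm:lower} with $m=\lceil64S\rceil$.

There is no conflict with \cite{CJA17}, where the statistics are taken as known.
Indeed, it was conjectured in \cite{CJA18} that randomness from a system of fixed dimension can grow without bound only at the price of vanishing robustness.

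\section{Robustness to noise}
If the honest devices behave independently in each round, with $\Delta\le\zeta<\xi$, the bound of Lemma~\ref{lem:completeness} becomes $\exp(-T\gamma^2(\xi-\zeta)^2/18)$.
Since $\xi$ does not depend on $n$, the scaling of Corollary~\ref{cor:log} survives a constant $\zeta=\xi/2$.

For example, only one of the bits $a_i$ enters the penalty, so flipping each of them independently with probability $\zeta/2$ gives $\Delta\le\zeta$.
A constant error rate in Alice's $N$ single-qubit measurements is thus tolerated without error correction.
Likewise, \eqref{eq:Delta} shows that the state used in a round need only be within trace distance $\zeta/3$ of $\ell+1$ singlets, which allows an error of order $1/\log n$ per singlet.
In \cite{BMP18}, by comparison, the noise must vanish as a power of $n$ unless the devices are made fault-tolerant.

\section*{Discussion}
At any constant error $\epsilon\le1/4$, the entanglement needed to generate $n$ random bits with two untrusted devices is $\Theta(\log n)$.
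This is an asymptotic statement.
We have not optimized the constants, and those of Theorem~\ref{thm:minentropy} are far too large for an experiment.

The leading constant and the joint dependence on $n$ and $\epsilon$ remain to be determined.
We also do not know whether a constant seed is compatible with $O(\log n)$ singlets, or whether two devices suffice in Theorem~\ref{thm:seed}.
Finally, our protocol needs the position $k$ to stay hidden from Alice for a whole round.
If the devices may communicate after every single question, Theorem~\ref{thm:lower} still holds but our protocol does not apply, and the optimal cost in that setting is open.

\appendix

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}
Giving a purification to the adversary can only lower the entropy, so we take the initial state $\ket\psi_{\mathrm{ABE}}$ to be pure.
We dilate every operation of the devices to a unitary that writes its answer in a fresh register, which is afterwards used only as a control.
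In the Heisenberg picture the devices then have the following description, where a \emph{reflection} is a Hermitian unitary.
\begin{itemize}
\item For each $r$, Bob has a projective measurement $\{Q^r_k\}_k$ and reflections $B^r_0,B^r_1,B^r_2$ that commute with every $Q^r_k$.
\item For $x_0=0$, Alice has a projective measurement $\{\Pi_j\}_j$.
\item For $x_0=1$, she has a projector $P_h$ for every history $h=h_i=(s,x_1,a_1,\dots,x_i,a_i)$. These satisfy $\sum_sP_s=\id$ and $P_{hx0}+P_{hx1}=P_h$ for both values of the next input $x$.
\end{itemize}
For each history $h$, let $C_h$ be a reflection on $E$ that optimally guesses the next answer when the next input is $1$.
Given $\mathbf x=(x_1,\dots,x_N)$, define
\begin{equation}
Z_i=\sum_h(P_{h00}-P_{h01}),\quad X_i=\sum_h(P_{h10}-P_{h11}),\quad C_i=\sum_hP_h\otimes C_h,\quad G_i=X_iC_i,
\end{equation}
where $h$ runs over the histories with inputs $x_1,\dots,x_{i-1}$.
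These are reflections that depend only on $x_1,\dots,x_{i-1}$.
They commute with every $P_s$, and $C_i$ commutes with $Z_i$ and $X_i$.

Given $x_i=1$, the optimal probability of guessing $a_i$ from $h_{i-1}$ and $E$ is $(1+g_i)/2$, where $g_i=\Ex_{\mathbf x}\bra\psi G_i\ket\psi\ge0$.
We will show that $\bar g=\frac1N\sum_ig_i$ satisfies
\begin{equation}\label{eq:goal}
(1-\gamma)\,\bar g\le40\sqrt\Delta+\gamma .
\end{equation}

\paragraph{An effective CHSH strategy.}
Consider the Hilbert space of families $v=(v_{rk\mathbf x})$ of vectors of $\mathrm{ABE}$, with inner product
$\ip{v}{v'}=\Ex_{r,\mathbf x}\sum_k\braket{v_{rk\mathbf x}|v'_{rk\mathbf x}}$.
Families of operators act on it componentwise.
We use the unit vector $\Psi=(Q^r_k\ket\psi)$, the sign $\Sigma=\bigl(\sum_s(-1)^{s\cdot(k\oplus r)}P_s\bigr)$, and the operators
\begin{equation}
Z=(Z_k),\quad X=\Sigma\,(X_k),\quad C=\Sigma\,(C_k),\quad B_y=(B^r_y),\quad G=(G_k),\quad\bar G=\Bigl(\frac1N\sum_iG_i\Bigr).
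\end{equation}
All of these except the contraction $\bar G$ are reflections.
Each $B_y$ commutes with $Z$, $X$, $C$, $G$ and $\bar G$, and $C$ commutes with $Z$ and $X$.
Moreover $G=XC$ and $\ip\Psi{\bar G\Psi}=\bar g$.

Since $Z_k$ and $X_k$ do not depend on $x_k$, the first two failure probabilities are
\begin{equation}
e_1=\tfrac12-\tfrac18\ip\Psi{\mathcal B\Psi},\qquad e_2=\tfrac12-\tfrac12\ip\Psi{ZB_2\Psi},
\end{equation}
with $\mathcal B=Z(B_0+B_1)+X(B_0-B_1)$.
We apply the usual self-testing estimates \cite{MYS12,BP15}.
With $D_y=(Z+(-1)^yX)/\sqrt2$ one has $\sum_{y=0,1}(D_y-B_y)^2=4-\sqrt2\,\mathcal B$, and hence
\begin{equation}\label{eq:sos}
\sum_{y=0,1}\norm{(D_y-B_y)\Psi}^2=8\sqrt2\,(e_1-\vq)\le8\sqrt2\,\Delta .
\end{equation}
Let $X'=(B_0-B_1)/\sqrt2$.
Then $X-X'=[(D_0-B_0)-(D_1-B_1)]/\sqrt2$.
Also $\{Z,X\}=2(-1)^y(D_y+B_y)(D_y-B_y)$, where $\norm{D_y+B_y}\le1+\sqrt2$ and we may choose the $y$ with the smaller term in \eqref{eq:sos}.
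Finally, $\norm{(Z-B_2)\Psi}^2=4e_2$.
It follows that
\begin{equation}\label{eq:three}
\norm{(X-X')\Psi}\le4\sqrt\Delta,\qquad\norm{\{Z,X\}\Psi}\le12\sqrt\Delta,\qquad\norm{(Z-B_2)\Psi}\le2\sqrt\Delta .
\end{equation}

\paragraph{The tested step is unpredictable when $b=0$.}
Let $\Phi=\frac12(\id+B_2)\Psi$ be the branch in which Bob answers $b=0$ to $y=2$.
Applying the projector $\frac12(\id+B_2)$ to the last two vectors in \eqref{eq:three} gives $\norm{\{Z,X\}\Phi}\le12\sqrt\Delta$ and $\norm{(\id-Z)\Phi}\le2\sqrt\Delta$.
The identity $2G=C\{Z,X\}+(\id-Z)G+G(\id-Z)$ then yields
\begin{equation}\label{eq:tested}
|\ip\Phi{G\Phi}|\le8\sqrt\Delta .
\end{equation}

\paragraph{The tested step is a fair sample when $b=0$.}
Let $\Phi'=(\Pi_{k\oplus r}\ket\psi)$, a vector of norm at most $1$.
In terms of the probabilities in the address test,
\begin{equation}
\norm{\Phi-\Phi'}^2=\Pr[b=0]+\Pr[j\ne\bot]-2\Pr[b=0,\,j=k\oplus r]\le2e_3\le2\Delta .
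\end{equation}
For fixed $j\neq\bot$ the position $j\oplus r$ is uniform, so
\begin{equation}
\ip{\Phi'}{G\Phi'}=\Ex_{\mathbf x}\sum_{j\ne\bot}\bra\psi\Pi_j\,\Ex_r[G_{j\oplus r}]\,\Pi_j\ket\psi=\ip{\Phi'}{\bar G\Phi'} .
\end{equation}
As $\norm{G-\bar G}\le2$, we get $|\ip\Phi{(G-\bar G)\Phi}|\le4\norm{\Phi-\Phi'}\le6\sqrt\Delta$.
Together with \eqref{eq:tested} this gives
\begin{equation}\label{eq:average}
|\ip\Phi{\bar G\Phi}|\le14\sqrt\Delta .
\end{equation}

\paragraph{Removing the condition $b=0$.}
By the definition of $\Phi$,
\begin{equation}\label{eq:split}
\bar g=2\ip\Phi{\bar G\Phi}-\ip\Psi{\bar GB_2\Psi}.
\end{equation}
To bound the last term, consider the Hermitian contraction $F=\bigl(\frac{x_k}N\sum_ix_iG_i\bigr)$.
Deleting the factor $x_k$ changes $\ip\Psi{FB_2\Psi}$ by at most $\gamma$, which is the weight in $\Psi$ of the components with $x_k=0$.
After this deletion each factor $x_i$ averages to $1-\gamma$, because $G_i$ does not depend on $x_i$.
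Thus
\begin{equation}\label{eq:FG}
\bigl|\ip\Psi{FB_2\Psi}-(1-\gamma)\ip\Psi{\bar GB_2\Psi}\bigr|\le\gamma .
\end{equation}

The operator $F$ commutes with $X$.
Indeed, fix a component with $x_k=1$, the others being zero, and consider the mutually orthogonal projectors $P_h$ of the complete histories with inputs $\mathbf x$.
Each $x_iG_i$ is a sum of these projectors tensored with operators on $E$, while $X$ is a signed sum of the same projectors.
In addition, $X'$ commutes with $F$, $Z$ and $X$.
Writing $\approx_c$ for equality up to $c\sqrt\Delta$ in modulus, \eqref{eq:three} gives
\begin{align}
\ip\Psi{FZ\Psi}=\ip{X\Psi}{FXZ\Psi}
&\approx_{12}-\ip{X\Psi}{FZX\Psi}\approx_4-\ip{X\Psi}{FZX'\Psi}\nonumber\\
&=-\ip{XX'\Psi}{FZ\Psi}\approx_4-\ip\Psi{FZ\Psi}.
\end{align}
Hence $|\ip\Psi{FZ\Psi}|\le10\sqrt\Delta$, and so $|\ip\Psi{FB_2\Psi}|\le12\sqrt\Delta$.
Combining this with \eqref{eq:average}, \eqref{eq:split} and \eqref{eq:FG} proves \eqref{eq:goal}.

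\paragraph{From guessing probabilities to entropy.}
Classical variables have nonnegative conditional entropy, and $r,y,x_{i+1},\dots,x_N$ are independent of $(h_i,E)$.
The chain rule therefore gives
\begin{align}
H(O\mid IE)&\ge(1-\gamma)\sum_iH(a_i\mid h_{i-1}x_iE;\,x_0=1)\nonumber\\
&\ge(1-\gamma)^2\sum_iH(a_i\mid h_{i-1}E;\,x_0=x_i=1).
\end{align}
Each term of the last sum is at least the corresponding min-entropy, which equals $1-\log(1+g_i)$ \cite{KRS09} and is thus at least $1-g_i/\ln2$.
By \eqref{eq:goal},
\begin{equation}
H(O\mid IE)\ge N\Bigl(1-2\gamma-\frac{40\sqrt\Delta+\gamma}{\ln2}\Bigr)\ge N\bigl(1-4\gamma-58\sqrt\Delta\bigr),
\end{equation}
as claimed. \qed

\section{Proof of Theorem~\ref{thm:minentropy}}\label{app:EAT}
We use the following case of \cite[Theorem~4.4]{DFR20}.
Let $T$ channels act in sequence on a memory, the $t$th one emitting classical registers $O_t$ and $I_t$ and a function $V_t$ of them.
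Suppose that $O_t$ takes at most $d_O$ values and that $I_t$ is independent of $E$ and of the earlier registers jointly.
Let $f$ be an affine function such that $f(q)\le H(O_t\mid I_tR)$ for every state of the memory and of a reference $R$ for which $V_t$ has distribution $q$.
If an event $\success$, determined by $V_1,\dots,V_T$, implies that $f$ is at least $f_0$ on their empirical distribution, then
\begin{equation}\label{eq:EAT}
\Hmin^{\es}(\mathbf O\mid\mathbf IE;\success)\ge Tf_0-2\bigl(\log(1+2d_O)+\lceil\norm{\nabla f}_\infty\rceil\bigr)\sqrt{T\bigl(1-2\log(\es\Pr[\success])\bigr)} .
\end{equation}

In our protocol the memory is the pair of devices.
Each channel consists of any joint operation performed between rounds, followed by one round with fresh inputs.
Put $\Delta(q)=\sum_vq(v)v-\vq$ and
\begin{equation}
f(q)=N\Bigl(1-4\gamma-29\,\frac{\Delta(q)+\xi}{\sqrt\xi}\Bigr).
\end{equation}
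Every attainable $q$ has $\Delta(q)\ge0$, and $2\sqrt\Delta\le(\Delta+\xi)/\sqrt\xi$.
Lemma~\ref{lem:round} therefore shows that $f$ has the required property.
On $\success$ we may take $f_0=N(1-4\gamma-58\sqrt\xi)$.

From $0\le V\le6/\gamma$ we get $\norm{\nabla f}_\infty\le174N/(\gamma\sqrt\xi)$.
From $d_O\le N^22^{N+2}$ and $\ell\ge2$ we get $\log(1+2d_O)\le N+2\ell+4\le3N$.
Since $3N+1\le2N/(\gamma\sqrt\xi)$, the coefficient of the square root in \eqref{eq:EAT} is at most $352N/(\gamma\sqrt\xi)$.
With $\Pr[\success]>\epsilon'$ this gives \eqref{eq:rate}. \qed

\section{Proof of Theorem~\ref{thm:seed}}\label{app:seed}
\paragraph{Doubling a seed.}
We first show that, for a large enough constant $c$ and every even $L\ge c\log^3(1/\epsilon)$, two devices can turn $L$ uniform bits into $2L$ bits with error $\epsilon$, using $O(\log L\,\log(1/\epsilon))$ singlets.

Fix a constant $\delta\le1/6$ for which $\gamma=\delta/12$ satisfies $12h_2(2\gamma)\le1/8$, where $h_2$ is the binary entropy.
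Take $T$ from Corollary~\ref{cor:log} for error $\epsilon/2$, and choose $N$ with $3L\le NT<6L$.
The entropy bound is at least $5L/2$, so for large $c$ one half of the seed suffices to extract $2L$ bits.

The inputs contain between $3L$ and $12L$ biased bits.
Except with probability $e^{-\Omega(L)}$, at most a fraction $2\gamma$ of them are zero, and then $\mathbf I$ lies in a fixed set of size at most $2^{L/8+T(\ell+2)}\le2^{L/4}$.
By rounding the probabilities on this set to multiples of $2^{-L/2}$, we can sample $\mathbf I$ from the other half of the seed within total variation distance $e^{-\Omega(L)}+2^{-L/4}\le\epsilon/4$.
This raises the error by at most $\epsilon/2$.
Given $\mathbf I$, that half of the seed is independent of everything else, so revealing it does not affect \eqref{eq:sound}.

\paragraph{The seed need only be independent of the devices.}
This is the equivalence lemma of \cite{CSW14}, whose proof we recall.
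Suppose that the reduced state of the devices is the same for every seed value $w$.
By Uhlmann's theorem, their joint state with $E$ is obtained from one fixed purification by a $w$-dependent channel on the purifying system.
This channel commutes with the protocol and cannot increase the left side of \eqref{eq:sound}.
Hence \eqref{eq:sound} still holds.

\paragraph{Cross-feeding.}
Let $\epsilon_t=\epsilon^2/(32t^4)$ and $L_t=2^{t-1}L$, where $L=O(\log^3(1/\epsilon))$ is even and large enough that $L_t\ge c\log^3(1/\epsilon_t)$ for all $t\ge1$.
Stage $t$ runs the doubling protocol with error $\epsilon_t$ on pair number $t\bmod2$.
It maps $K_{t-1}$ to $K_t$, starting from $K_0=W$, and its raw outputs are then erased.
We abort if any stage aborts.
Otherwise we stop once $K_t$ has at least $n$ bits, and return the first $n$.
There are $O(\log n)$ stages, which gives the stated number of singlets.

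Call a state after stage $t$ \emph{ideal} if, conditioned on no abort, $K_t$ is uniform and independent of the joint system formed by $W$, $E$ and the idle pair.
Suppose that stage $t$ starts from an ideal state, or from the initial state if $t=1$.
Its seed is then independent of the active pair.
By the preceding paragraph, the resulting state with the active pair traced out is within trace distance $\epsilon_t$ of one with the ideal property.
Uhlmann's theorem and the Fuchs--van de Graaf inequalities extend the latter to a global state within $\sqrt{2\epsilon_t}$ of the actual one.
Dephasing $K_t$ and the abort flag makes them classical without increasing this distance.

By induction, the final state is within $\sum_t\sqrt{2\epsilon_t}<\epsilon/2$ of an ideal state, which implies \eqref{eq:sound}.
Honest devices use fresh singlets in every stage.
For them, stage $t$ aborts with probability at most $\epsilon_t$ on a uniform seed, and replacing its output by a uniform string costs another $\epsilon_t$.
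The completeness error is thus at most $2\sum_t\epsilon_t\le\epsilon$. \qed

\section{Proof of Lemma~\ref{lem:lazy}}\label{app:lower}
By convexity we may assume that the shared state $\rho$ is a pure state on $\mathbb C^d\otimes\mathbb C^d$.
We will replace Alice by a device that makes at most $J=19d^8/\eta^3$ measurements, each with at most $d^2$ outcomes, and is otherwise deterministic.
This will cost at most $3\eta$ in success probability.
We then do the same for Bob.
For a fixed seed, the transcript is then a function of two lists of outcomes, and so takes at most $d^{4J}=2^\Lambda$ values.

\paragraph{The device as a martingale.}
Adding dummy questions at the end, we may suppose that Alice is questioned a fixed number of times.
Her behaviour is determined by the POVM elements $M_h\ge0$ on $\mathbb C^d$ of her histories $h$ of questions and answers.
They satisfy
\begin{equation}\label{eq:comb}
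M_\emptyset=\id,\qquad\sum_aM_{hxa}=M_h\quad\text{for all }h,x .
\end{equation}
Conversely, a positive definite solution of \eqref{eq:comb} is realized by the Kraus operators $M_{hxa}^{1/2}M_h^{-1/2}$.

The equations \eqref{eq:comb} are rational, and uniformly random answers give a positive definite solution.
Positive definite solutions whose entries have rational real and imaginary parts are therefore dense, and we pass to one at a cost of at most $\eta$.
We then replace $M_h$ by $(1-\eta)M_h+\eta\tr(M_h)\id/d$, at a further cost of at most $\eta$.
Set
\begin{equation}
\mu_h=\frac{M_h}{\tr M_h},\qquad q(a|hx)=\frac{\tr M_{hxa}}{\tr M_h},\qquad q(h)=\frac{\tr M_h}d .
\end{equation}
The $\mu_h$ are density matrices with $\mu_h\ge\eta\id/d$ and $\sum_aq(a|hx)\mu_{hxa}=\mu_h$.

\paragraph{Smoothing.}
As coordinates of a traceless Hermitian matrix $v$ we use its first $d-1$ diagonal entries and the real and imaginary parts of its entries above the diagonal.
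The $\ell_1$ norm $|v|$ of these $d^2-1$ coordinates is at most $d\norm v_2$, where $\norm\cdot_2$ is the Hilbert--Schmidt norm.
Let $w=\eta/(6d^2)$.
Choose an integer $Q$ such that $w$ and all coordinates of all $\mu_{hxa}-\mu_h$ are multiples of $1/Q$.
Let $u$ be the uniform distribution on the matrices whose coordinates are multiples of $1/Q$ in $[-w,w]$.

Define $\pi_h$ as the distribution of $\mu_h+U+U'$, with $U$ and $U'$ drawn independently from $u$.
Bounding row sums gives $\norm{U+U'}_\infty\le2w(1+\sqrt2)(d-1)<\eta/d$.
So $\pi_h$ is supported on finitely many positive definite density matrices, and its mean is $\mu_h$.
Put $\bar\pi_{hx}=\sum_aq(a|hx)\pi_{hxa}$.
We claim that
\begin{equation}\label{eq:TV}
\tfrac12\norm{\bar\pi_{hx}-\pi_h}_1\le\frac{18d^6}{\eta^2}\sum_aq(a|hx)\,\norm{\mu_{hxa}-\mu_h}_2^2 .
\end{equation}

Let $\mathsf T_v$ denote translation of a distribution by a lattice vector $v$, and let $\nabla_i$ be translation by $1/Q$ in coordinate $i$ minus the identity.
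Then $\norm{\nabla_iu}_1=2/(2wQ+1)\le1/(wQ)$, and so $\norm{(\mathsf T_v-1)u}_1\le|v|/w$.
Telescoping along a shortest lattice path writes $\mathsf T_v-1$ as a sum of $Q|v|$ terms $\pm\mathsf T_z\nabla_i$ with $|z|\le|v|$.
Without the factors $\mathsf T_z$ the same sum equals $\mathsf L_v=Q\sum_iv_i\nabla_i$.
Since $(\mathsf T_z-1)\nabla_i(u*u)=[(\mathsf T_z-1)u]*[\nabla_iu]$, we obtain
\begin{equation}
\norm{(\mathsf T_v-1-\mathsf L_v)(u*u)}_1\le Q|v|\cdot\frac{|v|}w\cdot\frac1{wQ}\le\frac{36d^6}{\eta^2}\norm v_2^2 .
\end{equation}
Now take $v=\mu_{hxa}-\mu_h$ and average over $a$.
The term $\mathsf L_v$ is linear in $v$ and averages to zero, which proves \eqref{eq:TV}.

\paragraph{A transition that rarely moves.}
Strassen's theorem \cite{Str65} states the following for finitely supported measures $\alpha,\beta$ of equal mass on a Euclidean space.
If $\int\varphi\,d\alpha\le\int\varphi\,d\beta$ for all convex $\varphi$, then there are distributions $\kappa(\cdot|\sigma)$ with mean $\sigma$ such that $\sum_\sigma\alpha(\sigma)\kappa(\cdot|\sigma)=\beta$.

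By Jensen's inequality the hypothesis holds for $\pi_h$ and $\bar\pi_{hx}$.
It still holds after their common part is subtracted, a standard step in martingale transport \cite{HK15}.
We apply the theorem to $\alpha=\pi_h-\min(\pi_h,\bar\pi_{hx})$ and $\beta=\bar\pi_{hx}-\min(\pi_h,\bar\pi_{hx})$.
Consider the transition that moves $\sigma$ according to $\kappa(\cdot|\sigma)$ with probability $\alpha(\sigma)/\pi_h(\sigma)$, and otherwise leaves it in place.
It maps $\pi_h$ to $\bar\pi_{hx}$, and on $\pi_h$ it invokes $\kappa$ with probability $\frac12\norm{\bar\pi_{hx}-\pi_h}_1$.

\paragraph{The new device.}
The device keeps a classical label $\sigma$, initially $\id/d$.
To \emph{split} according to a distribution $\kappa$ with mean $\sigma$ is to perform the measurement with Kraus operators $\sqrt{\kappa(\sigma')}\,(\sigma')^{1/2}\sigma^{-1/2}$ and adopt the outcome $\sigma'$ as the new label.
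The device first splits according to $\pi_\emptyset$.
On question $x$ after history $h$, it splits according to $\kappa(\cdot|\sigma)$ with probability $\alpha(\sigma)/\pi_h(\sigma)$.
Then, with $\sigma'$ the current label, it answers $a$ with probability $q(a|hx)\pi_{hxa}(\sigma')/\bar\pi_{hx}(\sigma')$.
The decision to split and the choice of answer are made with classical coins.

The Kraus operators telescope.
An internal record that ends with label $\sigma$ has POVM element $d\,\omega\,\sigma$, where the weight $\omega$ is the product of the transition probabilities along the record.
By induction on $h$, the records with history $h$ and label $\sigma$ have total weight $q(h)\pi_h(\sigma)$.
The POVM element of $h$ is therefore $d\,q(h)\mu_h=M_h$, and the success probability is unchanged.

\paragraph{Counting the measurements.}
Suppose first that the protocol is run on $\id/d\otimes\rho_{\mathrm B}$ instead of $\rho$.
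Alice's record then contributes exactly the factor $\omega$ to the probability of a run.
Conditioned on the seed and on the transcript so far, her label has distribution $\pi_h$ and her next answer has distribution $q(\cdot|hx)$.
Thus $\mu_h$ is a martingale in the Hilbert--Schmidt unit ball, and its squared increments have total expectation at most $1$.
By \eqref{eq:TV}, the expected number of splits after the first is at most $18d^6/\eta^2$.

This expectation is a positive linear functional of the shared state.
The state $\id/d\otimes\rho_{\mathrm B}$ is the average of the $d^2$ conjugates of $\rho$ by Alice's Weyl operators, so $\rho\le d^2(\id/d\otimes\rho_{\mathrm B})$.
On $\rho$ the expectation is therefore at most $18d^8/\eta^2$.
We make the device give fixed answers from the moment it would exceed $18d^8/\eta^3$ such splits.
By Markov's inequality this costs at most $\eta$, and at most $J$ splits remain in total.

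Finally, the distributions on a given finite set with mean $\sigma$ form a polytope defined by $d^2$ linear equations.
Its vertices have at most $d^2$ points in their support, as in \cite{DLP05}.
Each split can thus be performed by choosing a vertex with a classical coin and splitting according to that vertex.
All coins can be tossed in advance, and some fixed value of them succeeds with at least the average probability.
Fixing this value gives the required device. \qed

\end{document}
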